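# A (32/31 + ε)-Approximation for Non-Preemptive Throughput Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized polynomial-time $(32/31+\varepsilon)$-approximation for unweighted non-preemptive throughput maximization on any number of identical machines. In pseudopolynomial time the ratio is $33/32+\varepsilon$. The best previous ratio was $12/11+\varepsilon$. The main new tool is a partition theorem for ordered graphs of bounded weighted degree: the vertices can be split into parts of constant size so that every noncrossing set of cut edges has at most about one eighth of the total weight.

## 1. Introduction

We are given $n$ jobs and $m$ identical machines. Job $j$ has a processing time $p_j\ge1$ and a window $[r_j,d_j)\subseteq[0,T)$ of length at least $p_j$. All data are integers encoded in binary. A schedule runs a subset of the jobs, each on one machine, without interruption and inside its window. Jobs on the same machine may not overlap. The goal is to maximize the number of scheduled jobs, and OPT denotes the optimum.

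The known approximation ratios, up to an additive $\varepsilon$, are as follows.

| Source | Polynomial time | Pseudopolynomial time |
|---|---|---|
| Spieksma [9] | $2$ | |
| Chuzhoy, Ostrovsky, Rabani [5] | $e/(e-1)$ | |
| Im, Li, Moseley [7] | $1.551$ | |
| Armbruster, Grandoni, Tinguely, Wiese [2] | $4/3$ | $5/4$ |
| Tong, Xu [11] | $17/13$ | $21/17$ |
| Cherniavskii et al. [4] | $12/11\approx1.0909$ | |
| **This paper** | $32/31\approx1.0323$ | $33/32\approx1.0313$ |

**Theorem 1.** For every fixed $\varepsilon>0$, throughput maximization on any number of identical machines has

- (a) a randomized $(32/31+\varepsilon)$-approximation running in polynomial time;
- (b) a randomized $(33/32+\varepsilon)$-approximation running in time $(nT)^{O_\varepsilon(1)}$.

The output is always feasible, and the ratios hold in expectation. We do not settle whether the problem has a PTAS.

**Earlier ideas that we use.** We cut time into blocks and solve a configuration LP [5]. As in [2], we treat sampled executions as slots, match jobs to slots, and group jobs by size in the analysis. Independent sampling duplicates up to a quarter of the LP value between the two ends of the windows.

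Tong and Xu [11] showed that crossing windows allow duplicates to be repaired, and that joint distributions on several blocks prevent noncrossing duplicates. Cherniavskii et al. [4] sample bounded groups of blocks jointly and use planar separators to protect two nearly noncrossing families. We use essentially their LP. The passage from (a) to (b) follows the strategy of [2].

**What is new.** We show that the loss of the matching is governed by the heaviest *single* noncrossing family of unprotected pairs of blocks. It is therefore better to protect part of every family than all of two families.

For intuition, suppose there are $k\ge3$ families, each of weight $W/k$. Protecting two of them leaves a family of weight up to $W/3$. Protecting a $2/k$ fraction of each leaves only $(W/k)(1-2/k)\le W/8$. Theorem 2 achieves the bound $W/8$ in general, so the loss is $\frac14\cdot\frac18=\frac1{32}$.

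Sections 3 and 4 derive Theorem 1 from Theorem 2. Sections 5 and 6 prove Theorem 2.

## 2. Tools and the partition theorem

**Fact A** ([5]; in this form [2, Lemmas 4 and 27]). For fixed $m$ and $\eta>0$ there is a constant $K_0$ with the following property. If $\mathrm{OPT}\ge K_0$, one can partition $[0,T)$ in polynomial time into at most OPT intervals, called *blocks*, such that some schedule of at least $(1-\eta)\mathrm{OPT}$ jobs runs every job inside a block and at most $K_0$ jobs in each block.

By rounding down, we may assume that start times and block endpoints are integers.

**Fact B** ([7]; see [2, Theorem 26]). For every fixed $\eta>0$, a polynomial-time algorithm schedules at least $(1-O(\sqrt{\log m/m})-\eta)\mathrm{OPT}$ jobs in expectation.

**Fact C** (bounded differences [8]). Let $Z$ be a function of independent variables, and suppose that changing the $i$th variable changes $Z$ by at most $c_i$. Then $\mathbb E e^{s(Z-\mathbb EZ)}\le e^{s^2\sum_i c_i^2/8}$ for all $s$. Consequently, any $\Pi$ such functions satisfy
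$$\mathbb E\max_h\,(Z_h-\mathbb EZ_h)\le\sqrt{\tfrac12\ln\Pi\cdot\textstyle\sum_i c_i^2}.$$

### Pages

Consider the vertex set $[N]=\{1,\dots,N\}$. An *edge* is a pair $uv$ with $u<v$. A *scale* is a power of two dividing $N$.

For a scale $s$, put $\langle u\rangle_s=\lceil u/s\rceil$. The vertices with a common value of $\langle u\rangle_s$ form an *$s$-interval*. The *$s$-cell* of an edge $uv$ is the pair $(\langle u\rangle_s,\langle v\rangle_s)$. The edge is *$s$-short* if these two numbers are equal, and *$s$-long* otherwise.

Edges $uv$ and $u'v'$ *cross at scale $s$* if
$$\langle u\rangle_s<\langle u'\rangle_s<\langle v\rangle_s<\langle v'\rangle_s,$$
or if this holds with the two edges exchanged. An *$s$-page* is a set of edges no two of which cross at scale $s$. Pages have three elementary properties.

- **(P1)** An $s$-page is an $s'$-page for every scale $s'\ge s$.
- **(P2)** The $s$-long edges of an $s$-page occupy at most $2N/s$ cells, because these cells form an outerplanar graph on $N/s$ vertices.
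- **(P3)** For nonnegative weights, a heaviest $s$-page can be found in polynomial time, by the dynamic program for a maximum-weight triangulation of a convex polygon.

A partition of $[N]$ *cuts* an edge if its ends lie in different parts.

**Theorem 2 (partition theorem).** Let $M\ge2$ be a fixed power of two and let $\delta=1/M$. There are a power of two $R=R(M)$ and a randomized polynomial-time algorithm with the following guarantee.

The input is a multiple $N$ of $R$ and two rational edge weightings $0\le w\le\bar w$ such that the edges at each vertex have total $\bar w$-weight at most $1$. Let $W$ be the total $w$-weight.

The algorithm outputs a deterministic scale $g\le R$ and a random partition of $[N]$ into parts of size at most $\delta g$. The set $F$ of cut edges satisfies:

1. The $g$-short edges of $F$ always have total $\bar w$-weight at most $\delta N$.
2. $\mathbb E\big[\max_P w(P\cap F)\big]\le W/8+10\delta N$, where $P$ ranges over all $g$-pages.

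## 3. Rounding the LP

Number the jobs so that $p_1\le\dots\le p_n$. Suppose time is divided into blocks $1,\dots,N$. Let $a_j$ and $b_j$ be the first and last blocks meeting the window of $j$. Call $j$ *global* if $a_j<b_j$.

Fix an integer $K$. For $A\subseteq[N]$, an *$A$-schedule* is a feasible schedule that runs each of its jobs inside a block of $A$, with at most $K$ jobs per block. We keep one representative among the $A$-schedules that put the same jobs in the same blocks.

The program $\mathrm{LP}(K,R)$ has variables $y_{jv}$ and, for each $A$ with $1\le|A|\le R$, a probability distribution $\mu_A$ on $A$-schedules. It maximizes $Y=\sum_{j,v}y_{jv}$ subject to
$$\Pr_{\mu_A}[\,j\text{ runs in block }v\,]=y_{jv}\quad\text{for all }A,\ v\in A,\ j,\qquad\qquad\sum_v y_{jv}\le1\quad\text{for all }j.$$
Note that $\sum_jy_{jv}\le K$ for every $v$. Let $Y_{\rm gl}$ be the contribution of the global jobs to $Y$.

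**Proposition 3.** For every $\gamma>0$ there is an $R$, independent of $K$, with the following property. If $R$ divides $N$, a feasible solution of $\mathrm{LP}(K,R)$, given by its support, can be rounded in randomized polynomial time to a schedule of expected size at least
$$Y-Y_{\rm gl}/32-\gamma KN.$$

*Proof.* Choose a power of two $M=1/\delta\ge2$ with $12\delta+\sqrt{\delta\ln(M+1)}\le\gamma$, and take $R$ from Theorem 2.

**Weights.** For a global job $j$, let $c_j$ be the element of $\{a_j,\dots,b_j-1\}$ divisible by the largest power of two. Define
$$\bar w(uv)=\frac1K\sum_j y_{ju}y_{jv},\qquad w(uv)=\frac1K\sum_{j\text{ global}:\ u\le c_j<v}y_{ju}y_{jv}.$$
Every vertex has $\bar w$-degree at most $1$. Since $\alpha\beta\le(\alpha+\beta)/4$ whenever $\alpha,\beta\ge0$ and $\alpha+\beta\le1$,
$$KW=\sum_{j\text{ global}}\Big(\sum_{u\le c_j}y_{ju}\Big)\Big(\sum_{v>c_j}y_{jv}\Big)\le Y_{\rm gl}/4. \tag{1}$$

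**Algorithm.** Apply Theorem 2 to obtain $g$ and a partition. Independently for each part $A$, sample a schedule from $\mu_A$. Let $X_{jv}$ indicate that job $j$ is run in block $v$. If $X_{jv}=1$, call this execution interval, together with its machine, the *slot* $(j,v)$.

Join job $i$ to slot $(j,v)$ if $i=j$, or if $i\le j$ and $a_i<v<b_i$. In either case $i$ can be run in the slot. Output the schedule given by a maximum matching of jobs to slots.

By the deficiency form of Hall's theorem, the matching has size $\sum_{j,v}X_{jv}-\mathrm{def}$, where
$$\mathrm{def}=\max_Q\big(|Q|-|\mathcal N(Q)|\big).$$
Here $Q$ ranges over sets of slots and $\mathcal N(Q)$ is the set of adjacent jobs. The expected number of slots is $Y$, so it remains to bound $\mathbb E\,\mathrm{def}$.

**Profiles.** For a $g$-interval $S$, let $\psi_S(i)=\sum_{j\le i}\sum_{v\in S}y_{jv}$, which is at most $Kg$. The *thresholds* of $S$ are $0$ and the indices $i\in[n]$ with
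$$\lfloor\psi_S(i)/(\delta Kg)\rfloor>\lfloor\psi_S(i-1)/(\delta Kg)\rfloor.$$
There are at most $M+1$ of them.

A *profile* $h$ selects one threshold $h_S$ for each $S$. Let $h_S^+$ be the next threshold of $S$, or $n+1$ if there is none. For $v\in S$ write $h(v)=h_S$ and $h^+(v)=h_S^+$. By construction,
$$\sum_v\ \sum_{j:\,h(v)<j<h^+(v)}y_{jv}\le\delta KN. \tag{2}$$

Call job $j$ *deep* for $h$ if $j\le h_S$ for some $g$-interval $S$ strictly between those of $a_j$ and $b_j$. For every other job put
$$V_j=\{v: a_j\le v\le b_j,\ j\le h(v)\}.$$
Since $j$ is not deep, $V_j$ lies in the union of the $g$-intervals of $a_j$ and $b_j$. Writing $(z)_+=\max(z,0)$, define
$$Z_h=\sum_{j\text{ deep}}\Big(\sum_vX_{jv}-1\Big)+\sum_{j\text{ not deep}}\ \sum_{v:\,h(v)<j<h^+(v)}X_{jv}+\sum_{j\text{ not deep}}\Big(\sum_{v\in V_j}X_{jv}-1\Big)_+ .$$

We claim that $\mathrm{def}\le\max_hZ_h$. Given $Q$, let $i_S$ be the largest $j$ such that $(j,v)\in Q$ for some $v\in S$, or $0$ if there is none. Let $h_S$ be the largest threshold not exceeding $i_S$. If $q_j$ counts the slots $(j,\cdot)$ in $Q$, then
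$$|Q|-|\mathcal N(Q)|=\sum_j\big(q_j-\mathbf 1[j\in\mathcal N(Q)]\big).$$
A job that is deep because of $S$ is adjacent to a slot $(i_S,v)\in Q$ with $v\in S$. Its term is therefore at most $\sum_vX_{jv}-1$. The term of any other job is at most $(q_j-1)_+$, and each of its slots $(j,v)\in Q$ satisfies either $v\in V_j$ or $h(v)<j<h^+(v)$. This proves the claim.

**The mean of $Z_h$.** Fix the partition and a profile $h$. The first sum in $Z_h$ has nonpositive mean. By (2), the second has mean at most $\delta KN$.

For the third sum, use $(k-1)_+\le\binom k2$. For $u<v$, the mean of $X_{ju}X_{jv}$ is $y_{ju}y_{jv}$ if $uv\in F$. It is $0$ otherwise, because an $A$-schedule does not repeat a job. So the third sum has mean at most
$$\sum_{j\text{ not deep}}\ \sum_{uv\in F:\ u,v\in V_j}y_{ju}y_{jv}.$$
The $g$-short edges contribute at most $\delta KN$, by assertion 1 of Theorem 2.

Now let $uv$ be $g$-long with $u,v\in V_j$. Then $u$ lies in the $g$-interval of $a_j$, and $v$ lies in the different $g$-interval of $b_j$. The set $\{a_j,\dots,b_j-1\}$ contains a multiple of $g$, so $g$ divides $c_j$. Hence $u\le c_j<v$, and the term $y_{ju}y_{jv}$ is counted in $Kw(uv)$.

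Moreover, $h_S<j\le\min(h(u),h(v))$ for every $S$ strictly between the two intervals. Thus $uv$ belongs to
$$P_h=\{uv:\ h_S<\min(h(u),h(v))\text{ for all }S\text{ strictly between the }g\text{-intervals of }u\text{ and }v\}.$$
The set $P_h$ is a $g$-page: a crossing on intervals $S_1<S_2<S_3<S_4$ would give both $h_{S_2}<h_{S_3}$ and $h_{S_3}<h_{S_2}$. Given the partition, we therefore have
$$\mathbb EZ_h\le2\delta KN+K\max_Pw(P\cap F). \tag{3}$$

**All profiles at once.** The function $Z_h$ is nondecreasing and $1$-Lipschitz in each $X_{jv}$. A part $A$ produces at most $K|A|$ slots, so resampling it changes $Z_h$ by at most $K|A|$. We have $\sum_A(K|A|)^2\le K^2\delta gN$, and there are at most $(M+1)^{N/g}$ profiles. Given the partition, Fact C yields
$$\mathbb E\max_h(Z_h-\mathbb EZ_h)\le KN\sqrt{\delta\ln(M+1)}.$$
Add (3) and average over the partition. By Theorem 2 and (1),
$$\mathbb E\,\mathrm{def}\le \frac{KW}8+KN\Big(12\delta+\sqrt{\delta\ln(M+1)}\Big)\le\frac{Y_{\rm gl}}{32}+\gamma KN.\qquad\blacksquare$$

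## 4. Proof of Theorem 1

For part (b) we need a second rounding that keeps only the global jobs. A bound of this kind is due to [2]. We give a short proof for our LP.

**Lemma 4.** Fix a rational $\eta>0$ and put $q=m(2\lfloor\log_{1+\eta}T\rfloor+3)$. From a feasible solution of $\mathrm{LP}(K,R)$ one can compute in polynomial time a schedule with at least $Y_{\rm gl}/(1+\eta)-qN$ jobs.

*Proof.* The window of a global job $j$ meets block $a_j$ in a suffix, and it meets each block $v$ with $a_j<v\le b_j$ in a prefix. Let $\ell_{jv}\in[1,T]$ be the length of this intersection. A set of global jobs whose windows meet block $v$ fits on one machine in that block if and only if the following conditions hold.

- Its total processing time is at most the length of the block.
- For every $\ell\ge1$, its prefix jobs with $\ell_{jv}\le\ell$ have total processing time at most $\ell$. The same holds for its suffix jobs.

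Necessity is clear. For sufficiency, pack the prefix jobs from the left and the suffix jobs from the right, each in increasing order of $\ell_{jv}$.

Strengthen the second condition as follows. For $k=0,\dots,\lfloor\log_{1+\eta}T\rfloor$, require the prefix jobs with $\ell_{jv}<(1+\eta)^{k+1}$ to have total processing time at most $(1+\eta)^k$. Require the same of the suffix jobs. Together with the first condition, this gives at most $qN$ linear constraints on assignments of global jobs to block–machine pairs.

The assignment probabilities under the distributions $\mu_{\{v\}}$, divided by $1+\eta$, satisfy these constraints. So the assignment LP with these side constraints has value at least $Y_{\rm gl}/(1+\eta)$.

Give each job a slack variable so that its variables sum to $1$, and compute an optimal vertex. The number of positive variables exceeds the number of jobs by at most $qN$. Hence at most $qN$ jobs are fractional, and we discard them. ∎

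*Proof of Theorem 1.* By Fact B we may assume that $m$ is bounded by a constant. Fix a small rational $\eta>0$. Take $K_0$ from Fact A, and take $R$ from Proposition 3 with $\gamma=\eta/K_0$. Put $D=1$ for part (a), and $D=\lceil q/\eta\rceil=O_\eta(1+\log T)$ for part (b).

First compute a best schedule with at most $k_0=\max(K_0,DR)$ jobs. If it has fewer than $k_0$ jobs, it is optimal.

Otherwise apply Fact A. Append empty blocks until the number of blocks is a multiple of $DR$, and merge the blocks in consecutive groups of $D$. This leaves $N\le2\,\mathrm{OPT}/D$ blocks. Solve $\mathrm{LP}(K,R)$ with $K=K_0D$. The schedule in Fact A shows that $Y\ge(1-\eta)\mathrm{OPT}$. Proposition 3 gives a schedule of expected size at least
$$Y-Y_{\rm gl}/32-2\eta\,\mathrm{OPT}. \tag{4}$$

**(a)** Since $Y_{\rm gl}\le Y$, the quantity (4) is at least $(31/32-3\eta)\mathrm{OPT}$. The numbers $k_0$, $K$ and $R$ are constants. All the required schedules can therefore be listed in polynomial time, by enumerating job sets, block and machine assignments, and orders, and starting each job as early as possible. The LP has polynomial size.

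**(b)** Lemma 4 gives a second schedule of size at least $(1-\eta)Y_{\rm gl}-2\eta\,\mathrm{OPT}$. Return the larger of the two. Averaging the two bounds with weights $32/33$ and $1/33$ shows that its expected size is at least
$$\tfrac{32}{33}(1-\eta)Y-2\eta\,\mathrm{OPT}\ge\big(\tfrac{32}{33}-4\eta\big)\mathrm{OPT}.$$

It remains to bound the running time. Apart from nonnegativity, the LP has polynomially many constraints. By the ellipsoid method [6], an optimal solution of polynomial support can be found given a separation oracle for the dual. Separation amounts to finding a heaviest $A$-schedule for given weights on job–block pairs.

As in [2], we use color coding [1]. In time $2^{O(k)}\mathrm{poly}(n)$ one can list colorings of the jobs with $k=KR$ colors such that every set of at most $k$ jobs receives distinct colors in one of them. For each coloring, a dynamic program finds the heaviest $A$-schedule with distinct colors. It processes the blocks in turn, and within each block the machines in turn. Its state consists of the current block, machine and time, the set of used colors, and the number of jobs in the current block. The total time is $2^{O(KR)}\mathrm{poly}(n,T)=(nT)^{O_\eta(1)}$. The same program, with a single block and $k_0$ colors, performs the first step.

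Choosing $\eta$ small enough in terms of $\varepsilon$ proves both parts. ∎

## 5. A local clustering lemma

Let $H$ be a finite simple graph of maximum degree at most $\Delta$, and let $G$ be a simple graph, possibly infinite. Let $\pi:V(G)\to V(H)$ map edges to edges and be injective on the neighborhood of every vertex.

The *$r$-view* of $x\in V(G)$ is the set of $\pi$-images of the walks of length at most $r$ that start at $x$. Each vertex of $H$ holds an independent random *seed*. A labeling of $V(G)$ is *$r$-local* if the label of $x$ is a fixed function of the $r$-view of $x$ and of the seeds within distance $r$ of $\pi(x)$.

We obtain local labelings from synchronous procedures. Initially, $x$ knows $\pi(x)$, the seed of $\pi(x)$, and deterministic data common to all vertices. In each round it learns the current states of its neighbors. By injectivity, the $(i+1)$-view of $x$ determines the $i$-views of its neighbors. By induction, the state after $r$ rounds is $r$-local.

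**Lemma 5.** For all integers $\Delta,M\ge2$ there is an $r$ with the following property, where $\delta=1/M$.

Let $\theta(I,I')\in[0,\frac12]$ be given for each ordered pair of adjacent vertices of $H$. Write $\theta_{xy}=\theta(\pi(x),\pi(y))$, and assume that $\sum_{y\sim x}\theta_{xy}\le1$ for all $x\in V(G)$. Let finitely many edges of $G$ carry nonnegative weights.

Then there are a deterministic set of *exceptional* edges, carrying at most a $\delta$ fraction of the weight, and an $r$-local labeling $\lambda:V(G)\to V(H)$ such that:

- $\lambda(x)$ is always within distance $r$ of $\pi(x)$;
- every non-exceptional edge $xy$ satisfies $\Pr[\lambda(x)\ne\lambda(y)]\le1-\theta_{xy}-\theta_{yx}+6\delta$.

For fixed $\Delta$ and $M$, the labeling rule can be found in polynomial time from $H$, $\theta$, the weights, and the $r$-views of the ends of the weighted edges. It can also be evaluated in polynomial time.

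*Proof.* We will make $x$ point to $y$ with probability about $\theta_{xy}$, in such a way that the two ends of an edge rarely point to each other. We then choose labels that rarely change along a pointer.

**Stage 1: coloring tokens.** Form a bipartite multigraph with sides $V(G)$ and $E(G)$. Join $x$ to the edge $xy$ by $\lfloor M\theta_{xy}\rfloor$ parallel edges, called *tokens*. All degrees are at most $M$.

We properly color almost all tokens with $M$ colors. The method is the alternating-path proof of König's edge-coloring theorem, with the paths truncated at random. Such truncation is a known device in distributed edge coloring [10].

Order $V(H)$, and split $E(H)$ into $2\Delta$ matchings. The *type* of the $i$th token between $x$ and $xy$ records $i$, the matching containing $\pi(x)\pi(y)$, and whether $\pi(x)<\pi(y)$. There are at most $4\Delta M$ types. Distinct tokens of the same type have no common end.

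Start with all tokens uncolored, and perform $L=8\Delta M^5$ phases. In each phase choose, uniformly and independently, a type, two colors $a,b\in[M]$, and a number $k\in[L]$. These choices are common to the whole graph.

An uncolored token $(x,e)$ of the chosen type is *active* if color $a$ is missing at $x$ and color $b$ is missing at $e$. If $a=b$, give every active token color $a$. Otherwise do the following for all active tokens simultaneously.

1. Take the maximal path from $e$ whose tokens have colors $a,b,a,\dots$. This *chain* may be empty or infinite.
2. Uncolor its $k$th token, if it exists, and exchange $a$ and $b$ on its tokens in positions less than $k$.
3. Give the active token color $a$.

Because $b$ is missing at $e$, the chain is a whole component of the subgraph with colors $a$ and $b$. It enters nodes of $V(G)$ by color $a$ and nodes of $E(G)$ by color $b$. So it contains no end of an active token except its own starting node. The chains are therefore disjoint, and after step 2 color $a$ is missing at both ends of every active token. Thus the coloring stays proper.

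A phase takes $O(L)$ rounds, with each node $xy\in E(G)$ simulated by both $x$ and $y$.

An uncolored token has a missing color at each end, so it is active with probability at least $p=1/(4\Delta M^3)$. A colored token lies on at most one chain, so it loses its color with probability at most $1/L$. The probability $u_i$ that a given token is uncolored after $i$ phases thus satisfies $u_{i+1}\le(1-p)u_i+1/L$. Hence
$$u_L\le(1-p)^L+\frac1{pL}\le\frac2{pL}=\delta^2.$$

Call an edge of $G$ exceptional if one of its at most $M$ tokens ends up uncolored. This has probability at most $\delta$. There are only constantly many sequences of choices. Try them all, and fix one for which the exceptional edges carry at most a $\delta$ fraction of the weight. The coloring is now deterministic.

**Stage 2: labels that follow pointers.** A *pointer map* $f$ sends each $x\in V(G)$ to itself or to a neighbor. Define
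$$A_f(x)=\{(I,i)\in V(H)\times[M]:\ I\text{ occurs at least }i\text{ times among }\pi(x),\pi(f(x)),\dots,\pi(f^{M-1}(x))\}.$$
This set has $M$ elements and shares at least $M-1$ of them with $A_f(f(x))$.

We use min-hashing [3]. Give each pair $(I,i)$ a fresh uniform rank in $[0,1]$, stored in the seed of $I$. Let $\ell_f(x)$ be the first coordinate of the element of $A_f(x)$ with least rank. This label is within distance $M$ of $\pi(x)$, and computing it takes $M$ rounds.

The least elements of $A_f(x)$ and $A_f(f(x))$ differ only if the least element of their union lies in their symmetric difference. Therefore
$$\Pr[\ell_f(x)\ne\ell_f(f(x))]\le2\delta. \tag{5}$$

**Stage 3: mixing the colors.** For $c\in[M]$, put $f_c(x)=y$ if a token of color $c$ joins $x$ to $xy$. Put $f_c(x)=x$ if $x$ has no token of color $c$. Let $\ell_c=\ell_{f_c}$.

Give each pair $(c,I)$ a fresh uniform priority $\xi(c,I)\in[0,1]$, stored in the seed of $I$. Define
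$$c(x)=\arg\min_c\ \xi(c,\ell_c(x)),\qquad f(x)=f_{c(x)}(x),\qquad\lambda=\ell_f,$$
where $\ell_f$ again uses fresh ranks. The total number $r$ of rounds depends only on $\Delta$ and $M$. Only the relative order of the ranks and priorities matters, so random permutations implement them.

Let $xy$ be non-exceptional. Let $C_x$ and $C_y$ be the sets of colors of the tokens joining $xy$ to $x$ and to $y$, respectively. They are disjoint, and
$$1\ge(|C_x|+|C_y|)/M\ge\theta_{xy}+\theta_{yx}-2\delta.$$

Let $\mathcal E_x$ be the event that $c(x)\in C_x$ and $\ell_{c(x)}(x)=\ell_{c(x)}(y)$. Define $\mathcal E_y$ symmetrically. Given all the labelings $\ell_c$, the color $c(x)$ is uniform. So (5) gives $\Pr[\mathcal E_x]\ge(1-2\delta)|C_x|/M$, and likewise for $y$.

The two events are disjoint. If both held, with $c=c(x)$ and $c'=c(y)$, then $c\ne c'$ and
$$\xi(c,\ell_c(x))<\xi(c',\ell_{c'}(x))=\xi(c',\ell_{c'}(y))<\xi(c,\ell_c(y))=\xi(c,\ell_c(x)),$$
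which is impossible.

On $\mathcal E_x$ we have $f(x)=y$, and on $\mathcal E_y$ we have $f(y)=x$. Applying (5) with the fresh ranks gives
$$\Pr[\lambda(x)=\lambda(y)]\ge(1-2\delta)^2\,\frac{|C_x|+|C_y|}M\ge\theta_{xy}+\theta_{yx}-6\delta.\qquad\blacksquare$$

## 6. Proof of the partition theorem

Put $\Delta=8M^2$ and take $r$ from Lemma 5. Let $\kappa$ be a power of two with $\kappa\ge(\Delta+1)^{2r+2}$. We will choose four scales
$$t,\qquad\tau=2M\kappa\,t,\qquad g=M^3\kappa\,\tau,\qquad\Lambda=4M\,g.$$
The ratio $\rho=\Lambda/t=8M^5\kappa^2$ depends only on $M$. Set $\sigma=\rho^{M^2}$ and $R=\sigma^M$. By the degree bound, both weightings have total weight at most $N/2$.

### Step 1: extract a bounded number of pages

For $k=0,1,\dots$, use (P3) to find a $\sigma^{k+1}$-page of maximum $w$-weight among the edges outside $P_1\cup\dots\cup P_k$. If its weight exceeds $\delta N$, call it $P_{k+1}$ and continue. Otherwise stop.

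The process stops with $k\le M/2$, so $k+1\le M$. Put $E_0=P_1\cup\dots\cup P_k$. By (P1), each $P_i$ is a $\sigma^k$-page, and
$$w(P\setminus E_0)\le\delta N\quad\text{for every }s\text{-page }P\text{ with }s\le\sigma^{k+1}. \tag{6}$$

### Step 2: choose the scales

For an edge $e$, consider the following $k+1$ statements about a scale $s$:

- $e$ is $s$-short;
- some edge of $P_i$ has the same $s$-cell as $e$ (one statement for each $i\le k$).

Once true, each statement remains true as $s$ grows. Call $e$ *unstable* if one of them is false at $t$ and true at $\Lambda=\rho t$. Otherwise call it *stable*.

Among the $M^2$ candidates $t=\sigma^k\rho^i$ with $0\le i<M^2$, each edge is unstable for at most $M$. We can therefore choose $t$ with
$$\bar w(\text{unstable edges})\le\delta N. \tag{7}$$
All four scales lie between $\sigma^k$ and $\sigma^{k+1}\le R$.

Our parts will be unions of $t$-intervals. Hence every $\Lambda$-short cut edge is unstable, and (7) proves assertion 1.

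Let $E_1$ be the set of stable $\Lambda$-long edges of $E_0$. Group them by their $\Lambda$-cells, and call the groups *bands*. By (P1) and (P2), there are at most $2MN/\Lambda$ bands, and $E_1$ occupies at most $2MN/g$ different $g$-cells.

*Every band is a $t$-page.* To see this, let $e$ and $e'$ lie in one band, with $e'\in P_i$. Since $e$ is stable, some $e''\in P_i$ has the same $t$-cell as $e$. The edges $e''$ and $e'$ do not cross at scale $t$, so neither do $e$ and $e'$.

### Step 3: extend the bands to monotone maps

We also regard the $i$th $s$-interval as the open real interval $((i-1)s,is)$.

Let the band $B$ join the $\Lambda$-intervals $U<U'$. Since $B$ is a $t$-page, its edges can be listed as $u_1v_1,\dots,u_bv_b$ with $\langle u_i\rangle_t$ nondecreasing and $\langle v_i\rangle_t$ nonincreasing. Represent $e=u_iv_i$ by the two points
$$x_e=t\Big(\langle u_i\rangle_t-1+\frac i{b+1}\Big),\qquad y_e=t\Big(\langle v_i\rangle_t-\frac i{b+1}\Big).$$
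They lie in the $t$-intervals of $u_i$ and $v_i$. As $i$ grows, the first point strictly increases and the second strictly decreases. Linear interpolation gives a decreasing piecewise linear bijection $\phi_B:U\to U'$ with $\phi_B(x_e)=y_e$ for all $e\in B$.

A *link* of $B$ is a pair of $\tau$-intervals $I\subseteq U$ and $I'\subseteq U'$ with $\phi_B(I)\cap I'\ne\emptyset$. By monotonicity, a band has at most $2\Lambda/\tau$ links. So there are at most $4MN/\tau$ links in total.

Discard the $\tau$-intervals that belong to more than $\Delta$ links. There are at most $\delta N/\tau$ of them. Define two graphs.

- The vertices of $H$ are the remaining $\tau$-intervals, and its edges are the links between them.
- The vertices of $G$ are the real points of these intervals. Its edges are the pairs $\{x,\phi_B(x)\}$ in which both points are vertices.

Let $\pi(x)$ be the $\tau$-interval containing $x$. Distinct neighbors of $x$ come from distinct bands, and hence lie in distinct $\Lambda$-intervals. So $\pi$ is injective on neighborhoods.

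For a $\tau$-interval $I$, let $w(I,B)$ be the weight of the edges of $B$ with an end in $I$. Put $w(I)=\sum_Bw(I,B)$, so that $\sum_Iw(I)\le2W$. Define
$$\theta(I,B)=\min\Big\{\frac12,\ \frac{w(I,B)}{w(I)}\Big\},$$
with $\theta(I,B)=0$ if $w(I)=0$. Since $z(\frac12-z)\le\frac1{16}$ for all $z$,
$$w(I,B)\Big(\frac12-\theta(I,B)\Big)\le\frac{w(I)}{16}. \tag{8}$$

Adjacent vertices $I,I'$ of $H$ determine a band $B$, and we set $\theta(I,I')=\theta(I,B)$. A point has at most one neighbor per band, so $\sum_{y\sim x}\theta_{xy}\le1$. Give $x_ey_e$ the weight $w(e)$ whenever it is an edge of $G$. Apply Lemma 5 to obtain $\lambda$.

### Step 4: define the partition

Fix $I\in V(H)$ and a walk of length at most $r$ starting at $I$. The points of $I$ whose $r$-view contains this walk form an interval, because each step applies a monotone bijection $\phi_B^{\pm1}$. There are at most $\kappa$ such walks, and so at most $2\kappa$ interval endpoints.

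Call a $t$-interval *regular* if it lies in some $I\in V(H)$ and contains none of the endpoints associated with $I$. On a regular $t$-interval the $r$-view is constant, and hence so is $\lambda$. The other $t$-intervals contain at most
$$\delta N+(N/\tau)\cdot2\kappa t=2\delta N$$
elements of $[N]$.

Merge all regular $t$-intervals with the same label into one part. Make every other $t$-interval a part by itself. Since $\lambda(x)$ is within distance $r$ of $\pi(x)$, each part has size at most $\kappa\tau\le\delta g$.

The infinite graph $G$ is never constructed. Each required view or endpoint is obtained from a bounded number of evaluations of rational piecewise linear maps. The algorithm therefore runs in polynomial time.

Let $E_2$ consist of the edges $e\in E_1$ that have both ends in regular $t$-intervals and for which $x_ey_e$ is not exceptional. This set is deterministic, and
$$w(E_1\setminus E_2)\le3\delta N. \tag{9}$$
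If $e\in E_2$ belongs to band $B$ and has its ends in the $\tau$-intervals $I$ and $I'$, Lemma 5 gives
$$\Pr[e\in F]\le\Big(\frac12-\theta(I,B)\Big)+\Big(\frac12-\theta(I',B)\Big)+6\delta. \tag{10}$$

### Step 5: one fixed page

Fix a $g$-page $P\subseteq E_2$. Call a $g$-interval *mixed* if it contains ends of edges of $P$ from two different bands. We claim that at most $4N/\Lambda$ intervals are mixed.

Fix a $\Lambda$-interval $U$. Define an order $\prec$ on the other $\Lambda$-intervals. First list those to the left of $U$, from right to left. Then list those to the right of $U$, again from right to left.

Let $S<S'$ be $g$-intervals in $U$. Suppose $P$ has an edge between $S$ and the $\Lambda$-interval $V$, and an edge between $S'$ and the $\Lambda$-interval $V'$. Then $V\preceq V'$. Otherwise the left-to-right order would be one of
$$V,V',S,S';\qquad V',S,S',V;\qquad S,S',V,V',$$
and in each case the two edges would cross at scale $g$.

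It follows that the $\prec$-least destinations of the mixed intervals in $U$ strictly increase from left to right. The number of these intervals is thus at most the number of $\Lambda$-intervals that $P$ joins to $U$. Summing over $U$ and using (P1) and (P2) proves the claim.

The edges with an end in a mixed interval have weight at most $4Ng/\Lambda=\delta N$. Among the other edges of $P$, all those with an end in a given $\tau$-interval $I$ belong to a single band $B_I$. By (10) and (8),
$$\mathbb E\,w(P\cap F)\le\delta N+\sum_Iw(I,B_I)\Big(\frac12-\theta(I,B_I)\Big)+6\delta W\le\frac W8+4\delta N. \tag{11}$$

### Step 6: all pages at once

For a $g$-cell $C$, let $w_C$ be the weight of the edges of $E_2$ with cell $C$. Let $Z_C$ be the weight of those among them that are cut.

For $e\in E_2$, the event $e\in F$ depends only on the seeds within distance $r+1$ of $\pi(x_e)$. It is independent of the event $e'\in F$ unless $\pi(x_{e'})$ is within distance $2r+2$ of $\pi(x_e)$. Such edges $e'\in E_2$ have total weight at most $\kappa\tau$. Hence $\operatorname{Var}Z_C\le\kappa\tau w_C$.

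Put $\Phi=\sum_C|Z_C-\mathbb EZ_C|$. At most $2MN/g$ cells have $w_C>0$, so Cauchy–Schwarz gives
$$\mathbb E\Phi\le\sum_C\sqrt{\kappa\tau w_C}\le\sqrt{\frac{2MN}g\cdot\kappa\tau\cdot\frac N2}=\delta N.$$

Now let $P$ be any $g$-page. The edges of $E_2$ that share a $g$-cell with an edge of $P$ also form a $g$-page. By (11), the sum of $\mathbb EZ_C$ over the cells of $P$ is at most $W/8+4\delta N$. So in every outcome, simultaneously for all $P$,
$$w(P\cap F\cap E_2)\le W/8+4\delta N+\Phi.$$

Every other edge of $P\cap F$ lies outside $E_0$, is unstable, or lies in $E_1\setminus E_2$. By (6), (7) and (9), these edges have total weight at most $5\delta N$. Therefore
$$\mathbb E\max_Pw(P\cap F)\le W/8+9\delta N+\mathbb E\Phi\le W/8+10\delta N.$$
This proves Theorem 2 and completes the proof of Theorem 1. ∎
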